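\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LMlt}{\mathrm{LMlt}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{The Sizes of Latin and Connected Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quandles, left distributive quasigroups, existence spectrum.}

\begin{document}
\maketitle

\section*{Abstract}
We determine all integers $n$ for which a non-affine latin quandle of size $n$ exists, solving the existence spectrum problem \cite[Problem 1.1]{Nagy}. As a consequence, the number of sizes up to $X$ at which latin quandles exist and are all affine is asymptotic to $\frac98e^{-\gamma}X/\log\log\log X$. We also characterize the sizes of connected quandles, and the odd sizes of non-affine connected quandles, in terms of finite simple groups. We deduce that the integers which are not the size of any connected quandle have positive density.

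\section*{Introduction}

Quandles axiomatize conjugation in groups and were introduced as invariants of knots \cite{Joyce,Matveev}. The \emph{latin} quandles are the left distributive quasigroups, which have a much longer history \cite{Guide}. The simplest ones are \emph{affine}, that is, defined by an automorphism of an abelian group. A recurring question is which hypotheses force a finite quandle to be affine. Bonatto \cite{Principal} proved that finite simple latin quandles and finite doubly homogeneous latin quandles are affine, and he studied extensions of \emph{strictly simple} quandles, i.e.\ of quandles without proper subquandles. Here we consider the most basic hypothesis of this kind, a condition on the size alone.

A latin quandle of size $n$ exists if and only if $n\not\equiv2\pmod 4$ \cite{SStein}. The \emph{existence spectrum problem} asks for which $n$ there is a non-affine one (see \cite[Problem 1.1]{Nagy} and the discussion in \cite{Guide}). It has been approached one family of sizes at a time. For primes $p$ and $q$, the answer is known for the sizes $p$ \cite{EGS}, $p^2$ \cite{Grana}, $p^3$ \cite{BB}, $2^k$ \cite{Nagy}, $pq$, $4p$ and $8p$ \cite{pq}, and most recently $16p$ \cite{16p}. It is also known for $n\le47$ by computer enumeration \cite{HSV}.

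We solve the problem for all $n$. A non-affine latin quandle of size $n$ exists if and only if $n=bk$, where $k\not\equiv 2\pmod 4$ and $b$ is $48$, $64$, $80$ or one of the following numbers, with $p$ and $q$ odd primes (Theorem \ref{thm:latin}):
\[
p^3,\qquad 4q^2,\qquad 4q\ \text{ with } 3\mid q-1,\qquad pq\ \text{ with } p\mid q^2-1,\qquad pq^2\ \text{ with } p\mid q^2+1,
\]
\[
pq^2\ \text{ with } p\mid q^2+q+1,\ \ p,q>3,\ \text{ provided that no $p$-th root of unity in $\F_{q^3}$ has trace zero.}
\]
This is the counterpart for quandles of Dickson's theorem on the orders at which every group is abelian \cite{Dickson}. The trace condition has no analogue for groups, and it cannot be omitted (Example \ref{ex:trace}).

For connected quandles, whose classification by size is \cite[Problem 5.1]{Ohtsuki}, even the set of possible sizes was unknown. Only $n\equiv2\pmod4$ is in question. McCarron \cite{McCarron} excluded $n=2p$ for primes $p>5$, and we are not aware of any other infinite family that has been excluded. We show that, apart from the multiples of $6$, all such sizes come from automorphisms of simple groups (Theorem \ref{thm:connected}). It follows that a positive proportion of all integers is missed (Theorem \ref{thm:density}).

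The paper is arranged as follows. Section \ref{sec:prelim} contains a sharpened Lagrange property for latin quandles and a construction of examples. In Section \ref{sec:structure} we treat nilpotent displacement groups, and we reduce the remaining case to certain extensions of strictly simple quandles. In Section \ref{sec:latin} we solve the spectrum problem and count the sizes at which all latin quandles are affine. Section \ref{sec:connected} deals with connected quandles. The results on particular sizes quoted above are not used in the proofs. In particular we recover the theorem of \cite{Nagy} without a computer search.

\subsection*{Notation and terminology}
All groups and quandles are finite, and $p,q$ denote primes unless stated otherwise. We write $[g,h]=ghg^{-1}h^{-1}$, $x^S=\{sxs^{-1}:s\in S\}$ and $[S,x]=\langle[s,x]:s\in S\rangle$. The derived subgroup of $G$ is $G'$, its Fitting subgroup is $F(G)$, and its largest normal $p$-subgroup is $O_p(G)$. The lower central series is $G=\gamma_1(G)\ge\gamma_2(G)\ge\cdots$. If $x$ acts on an abelian group $V$, then $[V,x]$ and $C_V(x)$ are the image and the kernel of $1-x$.

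For positive integers we write
\[
m\preceq n\quad\text{if and only if}\quad n=mk\ \text{ for some integer } k\not\equiv2\pmod 4 .
\]
This relation is transitive, and two such relations can be multiplied.

\section{Preliminary results}\label{sec:prelim}

\subsection{Quandles}
A \emph{quandle} is a set $Q$ with an operation $*$ such that $a*a=a$ and each map $L_a:b\mapsto a*b$ is an automorphism. It is \emph{latin} if the maps $b\mapsto b*a$ are bijective too. The \emph{left multiplication group} $\LMlt(Q)$ is generated by the maps $L_a$, and the \emph{displacement group} $\Dis(Q)$ by the maps $L_aL_b^{-1}$. The quandle is \emph{connected} if $\LMlt(Q)$ is transitive. Latin quandles are connected.

A conjugacy class $x^G$ is a quandle under $y*z=yzy^{-1}$. If $f$ is an automorphism of $G$ fixing a subgroup $K$ pointwise, the cosets of $K$ form a quandle $\mathcal Q(G,K,f)$ under $gK*hK=gf(g^{-1}h)K$. A quandle of this form with $K=1$ is called \emph{principal}. If moreover $G$ is abelian, it is called \emph{affine} and denoted by $\Aff(G,f)$.

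We use the following standard facts freely (see \cite{HSV} and \cite[Proposition 2.1]{Principal}).
\begin{itemize}
\item[(Q1)] Let $Q$ be connected, $a\in Q$, $G=\LMlt(Q)$ and $x=L_a$. Then $G=\langle x^G\rangle$, $x$ centralizes the stabilizer $G_a$, and $\Dis(Q)=G'=[G',x]$ is transitive. The quandle is affine if and only if $\Dis(Q)$ is abelian, and principal if and only if $\Dis(Q)$ is regular. If $Q$ is latin, then $Q\cong x^G$ and $G_a=C_G(x)$.
\item[(Q2)] If $G=\langle x^G\rangle$, then $x^G$ is connected, with displacement group $G'/(G'\cap Z(G))$.
\item[(Q3)] Subquandles, factors and products of latin quandles are latin. Moreover $\Dis(Q\times R)=\Dis(Q)\times\Dis(R)$. Hence a product of connected quandles is connected, and it is affine (principal) only if both factors are.
\item[(Q4)] There is an affine latin quandle of every size $k\not\equiv2\pmod4$. It can be taken to be a product of quandles $\Aff(\Z_m,-1)$ with $m$ odd and $\Aff(\F_{2^i},\lambda)$ with $\lambda\neq0,1$.
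\end{itemize}
Whenever a connected quandle $Q$ is given, $a$, $G$ and $x$ have the same meaning as in (Q1). The next theorem depends on the classification of finite simple groups.

\begin{theorem}[{A.~Stein \cite[Theorem 1.4]{AStein}}]\label{thm:stein}
The left multiplication group of a finite latin quandle is solvable.
\end{theorem}

\subsection{Latin conjugacy classes}
We say that $x$ is \emph{latin in} a group $G$ if the quandle $x^G$ is latin. By (Q3), this property passes to subgroups containing $x$ and to factor groups.

\begin{lemma}\label{lem:fibres}
Let $x$ be latin in $G$ and $N\trianglelefteq G$.
\begin{itemize}
\item[(i)] $|x^G|=|x^N|\cdot|(xN)^{G/N}|$ and $[[N,x],x]=[N,x]$.
\item[(ii)] If $N$ is abelian, then $|x^N|=|[N,x]|$, and $[N,x]\cap C_N(y)=1$ for every $y\in x^G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The fibres of $x^G\to(xN)^{G/N}$ are conjugate to $Y=x^G\cap xN$. This is a subquandle, so it is connected, and therefore $Y=x^{\langle Y\rangle}$. From $\langle Y\rangle\le N\langle x\rangle$ we get $Y=x^N$, which gives the first claim. Now $\langle Y\rangle\le[N,x]\langle x\rangle$, so $x^N=x^{[N,x]}$. The second claim follows, since $[N,x]$ is generated by the elements $yx^{-1}$ with $y\in x^N$.

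(ii) Here $x^N=[N,x]x$. Suppose that $v\in[N,x]$ centralizes $y$, and write $y=x*z$ with $z\in x^G$. Then $(vx)*z=vyv^{-1}=x*z$, so $v=1$.
\end{proof}

The divisibility in the next lemma is Galkin's Lagrange property \cite{Galkin}. We also need to control the cofactor.

\begin{lemma}\label{lem:lagrange}
Let $x$ be latin in a solvable group $G$, let $x\in S\le G$ and $N\trianglelefteq S$. Then $|(xN)^{S/N}|\preceq|x^G|$. In particular $|x^G|\not\equiv2\pmod4$.
\end{lemma}

\begin{proof}
We first prove $|x^S|\preceq|x^G|$ by induction on $|G|$. Let $V$ be a minimal normal subgroup of $G$. By Lemma \ref{lem:fibres},
\[
|x^G|=|[V,x]|\cdot|(xV)^{G/V}|,\qquad |x^S|=|[V\cap S,x]|\cdot|(xV)^{SV/V}|,
\]
and $1-x$ is bijective on $[V,x]$. So $1-x$ is also bijective on the elementary abelian group $[V,x]/[V\cap S,x]$, which therefore does not have order $2$. Hence $|[V\cap S,x]|\preceq|[V,x]|$, and the claim follows by induction.

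Taking $S=\langle x\rangle$ gives $|x^G|\not\equiv2\pmod4$. The same statement for the group $N\langle x\rangle$ gives $|x^N|\not\equiv 2\pmod 4$. So $|(xN)^{S/N}|\preceq|x^S|$ by Lemma \ref{lem:fibres}(i).
\end{proof}

\subsection{Linear extensions}
All our latin examples come from one construction.

\begin{lemma}\label{lem:construction}
Let $H=\langle x^H\rangle$ be a non-abelian subgroup of $\GL(W)$, where $W$ is a finite vector space with $[W,H]=W$ and $C_W(H)=0$. Let $Q$ be the class of $(0,x)$ in $W\rtimes H$.
\begin{itemize}
\item[(i)] $Q$ is a non-affine connected quandle of size $|x^H|\cdot|[W,x]|$. It is not principal if $C_W(x)\ne0$.
\item[(ii)] $Q$ is latin if $x$ is latin in $H$ and $[W,x]\cap C_W(y)=0$ for every $y\in x^H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $Q=\{(w,y):y\in x^H,\ w\in[W,y]\}$, and this set generates $\Gamma=W\rtimes H$. Moreover $\Gamma'=W\rtimes H'$ and $W\cap Z(\Gamma)=0$. By (Q2), $Q$ is connected and $W$ embeds into $\Dis(Q)$. Since $[W,H']\neq0$, the group $\Dis(Q)$ is not abelian. A non-zero vector of $C_W(x)$ gives a non-trivial displacement fixing $(0,x)$.

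(ii) The operation is $(w,y)*(u,z)=\big(yu+(1-y*z)w,\ y*z\big)$. Given $(u,z)$, the second coordinate determines $y$. The first then determines $w$, because $1-y*z$ is injective on $[W,y]$.
\end{proof}

\section{Non-affine latin quandles}\label{sec:structure}

\subsection{Nilpotent displacement groups}

\begin{lemma}\label{lem:cube}
Let $Q$ be a connected quandle with nilpotent displacement group, and let $P$ be the Sylow $p$-subgroup of $\Dis(Q)$. Then the $p$-part of $|Q|$ is $|P:P_a|$, the element $x$ has no non-trivial fixed point on $P/P'$, and $P_a\le P'$. Moreover $P_a\cap Z(P)=1$. If $P$ is not abelian, then $p^3$ divides $|Q|$.
\end{lemma}

\begin{proof}
The transitive group $\Dis(Q)$ is the direct product of its Sylow subgroups. This gives the first claim, the equality $P_a\cap Z(P)=1$ and, by (Q1), $P=[P,x]$. So $1-x$ is surjective, hence bijective, on $P/P'$, and $P_a\le C_P(x)\le P'$. If $P$ is not abelian, then $|P:P'|\ge p^2$, and $P_a\neq P'$ because $P'\cap Z(P)\ne1$.
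\end{proof}

For $p=2$ and $Q$ latin more is true. The following statement is equivalent to the non-existence part of \cite[Theorem 1.2]{Nagy}, where the size $2^7$ is excluded by computer.

\begin{proposition}\label{prop:64}
Let $Q$ be a latin quandle with nilpotent displacement group. If the Sylow $2$-subgroup $P$ of $\Dis(Q)$ is not abelian, then $64\preceq|Q|$.
\end{proposition}

\begin{proof}
We use Taussky's theorem \cite[III.11.9]{Huppert}: a $2$-group $B$ with $|B:B'|=4$ has cyclic derived subgroup.

Put $\gamma_i=\gamma_i(P)$, $A=P/P'$, $|A|=2^u$ and $|x^{P'}|=2^v$. Since $P_a=C_P(x)$, Lemma \ref{lem:cube} shows that the $2$-part of $|Q|$ is $2^{u+v}$, and that $x$ has no non-trivial fixed point on $A$ or on $Z(P)$. We have to prove that $u+v=6$ or $u+v\ge8$.

Call the composition factors of the $\langle x\rangle$-modules $\gamma_i/\gamma_{i+1}$, $i\ge2$, the \emph{lower factors}. By Lemma \ref{lem:fibres}, $v$ is the sum of the dimensions over $\F_2$ of the non-trivial lower factors. All composition factors of $A$ and of the last non-trivial term $\gamma_c\le Z(P)$ are non-trivial, so they have dimension at least $2$. In particular $v\ge2$. Also $u\ge3$, since otherwise $P'$ is cyclic and its involution is a fixed point of $x$ in $Z(P)$. It remains to exclude $(u,v)=(3,2),(3,4),(4,3),(5,2)$.

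The module $\gamma_i/\gamma_{i+1}$ is a quotient of $A^{\otimes i}$. So if the eigenvalues of $x$ on the composition factors of $A$ lie in $\F_{2^t}$, then the dimension of every lower factor divides $t$. For $u=3$ we can take $t=3$, and then $3\mid v$. For $u=4$ we can take $t=4$, and then $v$ is even. If $u=5$ and $A$ is irreducible, then $5\mid v$.

We are left with $v=2$ and $A=A_2\oplus A_3$, where $A_i$ is irreducible of dimension $i$. Then $\gamma_c$ has order $4$ and is the only non-trivial lower factor. The group $\gamma_2/\gamma_3$ is a quotient of
\[
\Lambda^2A=\Lambda^2A_2\oplus(A_2\otimes A_3)\oplus\Lambda^2A_3,
\]
whose summands are irreducible of dimensions $1$, $6$ and $3$. So $\gamma_2/\gamma_3$ has order $2$ and is the image of $\Lambda^2A_2$. Consequently $\gamma_3\neq1$, and $\gamma_3/\gamma_4$ is a non-zero quotient of $A\otimes\gamma_2/\gamma_3\cong A$. It must be the image of $A_2$, and $c=3$.

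Let $B$ be the preimage of $A_2$ in $P$. We have shown that $B'\gamma_3=\gamma_2$ and $[B,\gamma_2]=\gamma_3$. So $B'=\gamma_2$ has index $4$ in $B$, and it contains the non-cyclic group $\gamma_3$. This contradicts Taussky's theorem.
\end{proof}

\subsection{Extensions of strictly simple quandles}
We now assume that the displacement group is not nilpotent.

\begin{lemma}\label{lem:chief}
Let $Q$ be a connected quandle such that $G$ is solvable and $\Dis(Q)$ is not nilpotent. Then there are primes $p\neq q$ and a chief factor $V$ of $G$ of $q$-power order such that the image $\bar x$ of $x$ in $\bar G=G/C_G(V)$ does not centralize $O_p(\bar G)$.
\end{lemma}

\begin{proof}
The group $F(G)$ is the intersection of the centralizers of the chief factors, and $G'\not\le F(G)$. So $\bar G$ is non-abelian for some chief factor $V$, say of $q$-power order. Irreducibility gives $O_q(\bar G)=1$. If $\bar x$ centralized $F(\bar G)$, then so would $\bar G=\langle\bar x^{\bar G}\rangle$. As $C_{\bar G}(F(\bar G))\le F(\bar G)$, the group $\bar G$ would be abelian.
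\end{proof}

\begin{definition}
Let $W$ be a finite vector space over $\F_q$, let $P\neq 1$ be a $p$-subgroup of $\GL(W)$ with $p\ne q$, and let $x\in\GL(W)$ normalize $P$. We call $(W,P,x)$ a \emph{critical triple} if:
\begin{itemize}
\item[(C1)] $P\langle x\rangle$ is irreducible on $W$;
\item[(C2)] $P=[P,x]$, $x$ centralizes $P'$, and $P/P'$ is an irreducible $\F_p\langle x\rangle$-module;
\item[(C3)] $[W,x]\cap C_W(y)=0$ for every $y\in x^P$.
\end{itemize}
Its \emph{size} is $|P/P'|\cdot|[W,x]|$.
\end{definition}

By (C2) we have $C_P(x)=P'$, so $x^P\cong\Aff(P/P',x)$. This quandle is strictly simple \cite[Section 3.1]{Principal}, and Lemma \ref{lem:construction} produces a latin extension of it whose size is the size of the triple. Extensions of strictly simple quandles were related to special $p$-groups in \cite[Section 4]{Principal} and \cite{pq}. The next proposition shows that critical triples control the sizes of all latin quandles with non-nilpotent displacement group. The choice of $R$ in the proof is the classical Hall--Higman reduction, with Lemma \ref{lem:fibres} taking the place of coprimality.

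\begin{proposition}\label{prop:reduction}
Let $Q$ be a latin quandle whose displacement group is not nilpotent. Then there is a critical triple whose size $b$ satisfies $b\preceq|Q|$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:stein} we can choose $V$, $\bar G$, $p$ and $q$ as in Lemma \ref{lem:chief}. Let $R$ be minimal among the $\bar x$-invariant subgroups of $O_p(\bar G)$ that are not centralized by $\bar x$. By Lemma \ref{lem:fibres}(i) applied to $R\langle\bar x\rangle$, the subgroup $[R,\bar x]$ is not centralized by $\bar x$. Hence $R=[R,\bar x]$, and $1-\bar x$ is bijective on $R/R'$. Every proper invariant subgroup of $R$ is centralized by $\bar x$. It follows that $\bar x$ centralizes $R'$ and that $R/R'$ is an irreducible $\F_p\langle\bar x\rangle$-module.

Since $R$ is faithful on $V$ and $p\neq q$, it acts non-trivially on some composition factor $W$ of the $R\langle\bar x\rangle$-module $V$. Let $P$ and $x_0$ be the images of $R$ and $\bar x$ in $\GL(W)$. Then $(W,P,x_0)$ satisfies (C1) and (C2).

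Let $S$ be the preimage of $R\langle\bar x\rangle$ in $G$, so that $W=N/M$ is a chief factor of $S$. Lemma \ref{lem:fibres}, applied to $S/M$, gives (C3) and
\[
|(xM)^{S/M}|=|[W,x_0]|\cdot|(xN)^{S/N}|.
\]
The group $P\langle x_0\rangle$ is a quotient of $S/N$, and in it the class of $x_0$ has size $|P/P'|$. Two applications of Lemma \ref{lem:lagrange} give $|P/P'|\cdot|[W,x_0]|\preceq|(xM)^{S/M}|\preceq|Q|$.
\end{proof}

We fix the following notation for a critical triple $(W,P,x)$. Put
\[
|P/P'|=p^m,\qquad |[W,x]|=q^j,
\]
and let $s$ be the order of $x$ on $P/P'$. We may identify $P/P'$ with $\F_{p^m}$, so that $x$ acts as multiplication by an element $\lambda$ of order $s$. Thus $s\ge2$, $p\nmid s$, and $m$ is the order of $p$ modulo $s$. Let $E$ be the field of $P\langle x\rangle$-endomorphisms of $W$, and let $|E|=q^e$. Then $U=W\otimes_E\overline E$ is irreducible over the algebraic closure $\overline E$. We have $j=er$, where $r=\dim[U,x]$, and (C3) holds for $U$ as well.

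\begin{lemma}\label{lem:abelian}
Suppose that $P$ is abelian. Then $x^s$ is a scalar $\mu\in E$, and $U$ is the sum of $s$ lines on which $P$ acts by distinct non-trivial characters. The set of these characters is stable under $\chi\mapsto\chi^{q^e}$, and $p\mid q^{es}-1$. Moreover:
\begin{itemize}
\item[(i)] if $\mu\ne1$, then $j=es$;
\item[(ii)] if $\mu=1$, then $j=e(s-1)$ and every element of $P$ has non-zero trace on $U$. In particular $q\nmid s$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $x^s$ is central in $P\langle x\rangle$, so it lies in $E$. Let $w\in U$ be a common eigenvector of $P$, with character $\chi$. This character is non-trivial, because $C_U(P)$ is a proper submodule. For $c,c'\in\F_{p^m}$ we have $\chi\circ c=\chi\circ c'$ only if $c=c'$. So $w,xw,\dots,x^{s-1}w$ are eigenvectors with distinct characters. They span a submodule, hence they form a basis of $U$.

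The action is defined over $E$, so the set of characters is stable under the $q^e$-th power map. Thus $\chi^{q^e}=\chi\circ\lambda^i$ for some $i$. It follows that $q^e=\lambda^i$ in $\F_{p^m}$, and so $q^{es}\equiv1\pmod p$.

If $\mu\ne1$, then $C_U(x)=0$ and $r=s$. If $\mu=1$, then $x$ permutes the basis cyclically. So $C_U(x)$ is spanned by the sum $w_0$ of the basis vectors, and $[U,x]$ is the hyperplane of vectors with coordinate sum zero. For $g\in P$ the vector $gw_0$ is fixed by $gxg^{-1}$, and its coordinate sum is the trace of $g$. This trace is non-zero by (C3). The identity has trace $s$.
\end{proof}

\begin{lemma}\label{lem:extraspecial}
Suppose that $P$ is not abelian. Then $m=2k$ is even, $p\mid q^e-1$, and $\dim U=p^k\le2r$.
\end{lemma}

\begin{proof}
The centralizer of $P'$ in $P\langle x\rangle$ is normal and contains $x$, so it contains $[P,x]=P$. Hence $P'\le E^*$ is cyclic, and $Z(P)=P'$ by the irreducibility of $P/P'$. Since $P/Z(P)$ has exponent $p$, so does $P'$. Therefore $P$ is extraspecial, $m=2k$ and $p\mid q^e-1$.

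An extraspecial group has exactly one irreducible representation over $\overline E$ with a given faithful central character, and its degree is $p^k$. So the $P$-module $U$ is a sum of $t$ copies of this representation, and $\mathrm{End}_P(U)$ is the algebra of $t\times t$ matrices. Conjugation by $x$ is an automorphism of this algebra, hence an inner one, so its fixed subalgebra has dimension at least $t$. By Schur's lemma the fixed subalgebra is $\overline E$. Thus $t=1$.

Let $g\in P\setminus P'$ and $y=gxg^{-1}$. The $x$-invariant subgroup $P\cap\langle x,y\rangle$ contains $[g,x]\notin P'$. So it maps onto $P/P'$ and equals $P$. Hence $\langle x,y\rangle=P\langle x\rangle$, and $[U,x]+[U,y]$ is a non-zero submodule of $U$. This gives $\dim U\le2r$.
\end{proof}

\section{Sizes of latin quandles}\label{sec:latin}

\subsection{Basic sizes}

\begin{definition}\label{def:basic}
The \emph{basic sizes} are the following integers, where $p$ and $q$ are odd primes:
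\begin{itemize}
\item[(B1)] $p^3$;
\item[(B2)] $pq$, where $p\mid q^2-1$;
\item[(B3)] $pq^2$, where $p\mid q^2+1$;
\item[(B4)] $pq^2$, where $p,q>3$, $p\mid q^2+q+1$, and $\zeta+\zeta^q+\zeta^{q^2}\ne0$ for every $\zeta\in\F_{q^3}$ with $\zeta^p=1$;
\item[(B5)] $4q$, where $q\equiv1\pmod3$;
\item[(B6)] $4q^2$;
\item[(B7)] $48$, $64$ and $80$.
\end{itemize}
\end{definition}

Examples of the sizes (B1), (B2), (B5) and (B7) can be found in \cite{BB,pq,Nagy,16p}. We give a uniform construction for all basic sizes.

\begin{proposition}\label{prop:examples}
For every basic size $b$ there is a non-affine latin quandle of size $b$. If $b$ is odd, it can be chosen non-principal.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:construction} to groups $H=P\langle x\rangle$. In every case $P=[P,x]\neq1$, so $H$ is non-abelian and generated by $x^H$, and $x^H$ is an affine latin quandle. When $b$ is odd we shall have $C_W(x)\ne0$.

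(B1) Let $W$ be the space of polynomials of degree at most $2$ over $\F_p$. Let $P$ be the group of translations $F(t)\mapsto F(t+c)$, and let $x$ be the map $F(t)\mapsto-F(-t)$. Then $x^H\cong\Aff(\Z_p,-1)$ and $[W,x]=\langle1,t^2\rangle$. The fixed spaces of the conjugates of $x$ are the lines $\langle t+c\rangle$. These meet $[W,x]$ trivially and have trivial intersection. Finally $[W,H]$ contains $1$, $t^2$ and $(t+1)^2$, so it equals $W$. The size is $p\cdot p^2$.

(B2), (B3) Let $E=\F_q$ in the first case and $E=\F_{q^2}$ in the second, so that $p\mid|E|^2-1$. Let $\zeta\in\overline E$ have order $p$. Then $\zeta+\zeta^{-1}\in E$. On $W=E^2$ put
\[
g=\begin{bmatrix}0&-1\\1&\zeta+\zeta^{-1}\end{bmatrix},\qquad P=\langle g\rangle,\qquad x=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
The eigenvalues of $g$ are $\zeta^{\pm1}$, so $[W,P]=W$ and $C_W(P)=0$. The element $x$ inverts $g$, so $x^H\cong\Aff(\Z_p,-1)$. Over $\overline E$ choose an eigenbasis of $g$ whose two vectors are interchanged by $x$. In this basis $[W,x]$ is spanned by $(1,-1)$, and the fixed spaces of the conjugates of $x$ are spanned by the vectors $(\zeta^i,\zeta^{-i})$. Since $p$ and $q$ are odd, $\zeta^{2i}\ne-1$. So we obtain a latin quandle of size $p|E|$.

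(B4) Let $W=\F_{q^3}$, let $P$ be the group of multiplications by $p$-th roots of unity, and let $x$ be the map $w\mapsto w^q$. Then $[W,P]=W$ and $C_W(P)=0$. The quandle $x^H\cong\Aff(\Z_p,q)$ is latin, because $p\neq3$ implies $q\not\equiv1\pmod p$. The space $[W,x]$ is the kernel of the trace, and the fixed spaces of the conjugates of $x$ are the lines $\zeta\F_q$ with $\zeta^p=1$. So the condition in (B4) is the one needed in Lemma \ref{lem:construction}(ii). The size is $pq^2$.

(B5), (B6) Let $W=\F_q^2$. The group $\SL_2(q)$ contains a copy $P\langle h\rangle$ of $\SL_2(3)$, where $P$ is the quaternion group and $h$ has order $3$. As $-1\in P$, we have $[W,P]=W$ and $C_W(P)=0$. If $x$ is any non-zero scalar multiple of $h$, then $x^H$ is the affine latin quandle of size $4$. For $x=-h$ we have $C_W(x)=0$, and we obtain the size $4q^2$.

If $q\equiv1\pmod3$, take $x=\omega h$, where $\omega\in\F_q$ has order $3$. Its eigenvalues are $1$ and $\omega^2$, so $[W,x]$ and $C_W(x)$ are distinct lines. If $[W,x]=C_W(y)$ for some $y\in x^H\setminus\{x\}$, this line is invariant under $\langle x,y\rangle=H$. This is impossible, since $-1\in P'$. We obtain the size $4q$.

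(B7) Let $W=\F_4^2$ and $\omega\in\F_4\setminus\F_2$. For $p=3,5$ use the two matrices from (B2) with $E=\F_4$, but multiply $x$ by $\omega$. Then $x^2=\omega^2$, so $C_W(x)=0$, and the size is $16p$. For the size $64$ let $P$ be the group of upper unitriangular matrices and $x=\mathrm{diag}(\omega^2,\omega)$. Then $x^H\cong\Aff(\F_4,\omega)$ and $C_W(x)=0$.
\end{proof}

\begin{proposition}\label{prop:arithmetic}
If $p^mq^j$ is the size of a critical triple, then $b\preceq p^mq^j$ for some basic size $b$.
\end{proposition}

\begin{proof}
We have $j\ge1$. Since $1-x$ is bijective on $P/P'$ and on $[W,x]$, neither $p^m$ nor $q^j$ equals $2$. If $q$ is odd and $j\ge3$, take $b=q^3$. If $q=2$ and $j=6$ or $j\ge8$, take $b=64$. If $p$ is odd and $m\ge3$, take $b=p^3$. We assume that none of these applies.

\smallskip
\emph{Case 1: $q$ is odd and $j\le2$.} Suppose first that $P$ is not abelian. By Lemma \ref{lem:extraspecial}, $p^k\le2r\le4$. If $p=3$, then $b=3q$ is of type (B2). If $p=2$ and $j=2$, then $m\in\{2,4\}$, and we take $b=4q^2$. If $p=2$ and $j=1$, then $m=2$ and $s=3$. By (C3) we have $W=[W,x]\oplus C_W(x)$, where the first summand is a line over $\F_q$. So the order of $x$ divides $q-1$. Hence $3\mid q-1$, and $b=4q$ is of type (B5).

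Now let $P$ be abelian. By Lemma \ref{lem:abelian}, either $s=2$ and $e\le j\le2$, or $s=3$, $e=1$, $j=2$ and $\mu=1$.

If $s=2$, then $p$ is odd and divides $q^{2e}-1$. Either $p\mid q^2-1$ and $b=pq$ is of type (B2), or $e=j=2$, $p\mid q^2+1$ and $b=pq^2$ is of type (B3).

If $s=3$, then $p,q\ne3$ and $p\mid q^3-1$. If $p=2$, then $m=2$ and the size is $4q^2$. If $p$ is odd and divides $q-1$, take $b=pq$. Otherwise $q$ has order $3$ modulo $p$, so $p\mid q^2+q+1$ and the characters of $P$ on $U$ are $\chi,\chi^q,\chi^{q^2}$. Every $p$-th root of unity is a value of $\chi$. By Lemma \ref{lem:abelian}(ii), $b=pq^2$ is of type (B4).

\smallskip
\emph{Case 2: $q=2$, $j\in\{2,3,4,5,7\}$ and $m\le2$.} Here $p$ is odd. If $P$ is not abelian, Lemma \ref{lem:extraspecial} gives $m=2$, $e\ge2$ and $r\ge2$. As $j=er$, we get $e=r=2$ and $p=3$. The size is $144$, and we take $b=48$.

Let $P$ be abelian and $\mu\ne1$. Then $E\ne\F_2$, so $j=es$ forces $e=s=2$. Thus $m=1$ and $p\mid15$, and the size is $48$ or $80$.

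Finally let $P$ be abelian and $\mu=1$. Then $s$ is odd and $j=e(s-1)$, so $e=1$ or $(e,s)=(2,3)$. If $e=1$, the traces of the elements of $P$ are non-zero elements of $\F_2$, so their sum is $|P|\neq0$. But this sum is zero, because all characters of $P$ on $U$ are non-trivial. If $(e,s)=(2,3)$, then $p\mid63$ and $p\ne3$. So $p=7$, and the characters are $\chi,\chi^2,\chi^4$. Some value $\zeta$ of $\chi$ satisfies $\zeta^3+\zeta+1=0$, and the corresponding trace $\zeta+\zeta^2+\zeta^4$ is zero. This contradicts Lemma \ref{lem:abelian}(ii), so this last situation does not occur.
\end{proof}

\subsection{The existence spectrum}

\begin{theorem}\label{thm:latin}
Let $n$ be a positive integer. The following are equivalent:
\begin{itemize}
\item[(i)] There is a non-affine latin quandle of size $n$.
\item[(ii)] $n=bk$, where $b$ is a basic size and $k\not\equiv2\pmod4$.
\end{itemize}
If $n$ is odd, they are also equivalent to the existence of a non-principal latin quandle of size $n$.
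\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) Let $Q$ be such a quandle. Then $\Dis(Q)$ is not abelian, and $n\not\equiv2\pmod4$. If $\Dis(Q)$ is nilpotent, it has a non-abelian Sylow $p$-subgroup. Then $p^3\preceq n$ by Lemma \ref{lem:cube} if $p$ is odd, and $64\preceq n$ by Proposition \ref{prop:64} if $p=2$. If $\Dis(Q)$ is not nilpotent, apply Propositions \ref{prop:reduction} and \ref{prop:arithmetic}.

(ii) $\Rightarrow$ (i) Multiply the quandle of Proposition \ref{prop:examples} by an affine latin quandle of size $k$, using (Q3) and (Q4).

For odd $n$ this product is not principal. Conversely, a non-principal quandle is not affine.
\end{proof}

The sizes up to $47$ given by Theorem \ref{thm:latin} are $15,21,27,28,33,36,39$ and $45$, in agreement with the enumeration in \cite{HSV,Guide}.

\begin{example}\label{ex:trace}
We have $7\mid11^2+11+1$. The primitive seventh roots of unity in $\F_{11^3}$ have two traces, whose product is $2$. So $847=7\cdot11^2$ is of type (B4), and it is not a multiple of any other basic size.

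We also have $19\mid7^2+7+1$. However, $t^3+2t-1$ divides $t^{19}-1$ over $\F_7$, so some $19$-th root of unity has trace zero. No basic size divides $931=19\cdot7^2$, and every latin quandle of size $931$ is affine.
\end{example}

\subsection{Counting the affine sizes}
The following argument adapts the one used by Erd\H os to count the orders at which every group is cyclic \cite{Erdos}. Here $\gamma$ is Euler's constant.

\begin{corollary}\label{cor:count}
Let $A(X)$ be the number of $n\le X$ with $n\not\equiv2\pmod4$ such that every latin quandle of size $n$ is affine. Then
\[
A(X)\sim\frac98\,\frac{e^{-\gamma}X}{\log\log\log X}.
\]
\end{corollary}

\begin{proof}
Put $y=\log\log X$. We need three standard estimates.
\begin{itemize}
\item[(a)] If $z\to\infty$ and $z\le y^2$, then the number of $n\le X$ with no prime factor up to $z$ is $(1+o(1))e^{-\gamma}X/\log z$. This follows from inclusion--exclusion and Mertens' theorem.
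\item[(b)] Uniformly for odd primes $p$ and $c=\pm1$, the sum of $1/q$ over the primes $q\le X$ with $q\equiv c\pmod p$ is $y/(p-1)+O((\log p)/p)$ \cite{Pomerance}.
\item[(c)] The number of $n\le X$ with no prime factor $q\equiv1\pmod p$ is $O(Xe^{-y/p})$, uniformly for odd primes $p$. This follows from (b) and the upper bound sieve \cite[Theorem 2.2]{HR}.
\end{itemize}
Let $A_1(X)$ count the odd $n$ contributing to $A(X)$, and fix $0<\varepsilon<1$. If such an $n$ has a prime factor $p\le y^{1-\varepsilon}$, then by (B2) it has no prime factor $q\equiv1\pmod p$. By (c), there are $O(Xy\exp(-y^{\varepsilon}))$ such $n$.

Conversely, suppose that $n$ has no prime factor up to $z=y^{1+\varepsilon}$ and is divisible by a basic size. Then for some $p>z$ it is divisible by $p^2$, or by $pq$ with $q\equiv\pm1\pmod p$. By (b), the number of such $n\leq X$ is
\[
O\Big(X\sum_{p>z}\frac{y+\log p}{p^2}\Big)=O(Xy^{-\varepsilon}).
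\]
Both error terms are $o(X/\log y)$. Applying (a) and letting $\varepsilon\to0$, we get $A_1(X)\sim e^{-\gamma}X/\log y$.

If $m$ is odd and $b$ is basic, then $b\preceq8m$ if and only if $b\mid m$. So the odd multiples of $8$ contribute exactly $A_1(X/8)$. By (B5), any other even $n$ counted by $A(X)$ has no prime factor $q\equiv1\pmod3$. These $n$ are negligible by (c).
\end{proof}

\section{Sizes of connected quandles}\label{sec:connected}

\subsection{Chief factors}
For a non-abelian simple group $L$, let $\mathcal S(L)$ be the set of indices $|L:K|$ of the subgroups $K$ that are fixed pointwise by some automorphism $f\ne1$ of $L$. Let $\mathcal S$ be the union of the sets $\mathcal S(L)$. The quandle $\mathcal Q(L,K,f)$ has displacement group $[L,f]=L$, so every member of $\mathcal S$ is the size of a non-affine connected quandle. For instance $k(k-1)/2$ and $k(k-1)=|A_k:A_{k-2}|$ belong to $\mathcal S(A_k)$, with $f$ a transposition. A cyclic subgroup of order $6$ shows that $182\in\mathcal S(\PSL_2(13))$.

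Let $Q$ be a connected quandle, and let $V=N/M$ be a chief factor of $G$. Put
\[
K_V=(N\cap G_aM)/M,\qquad i(V)=|V:K_V|=|G_aN:G_aM|.
\]
Then $K_V\le C_V(x)$, and $i(V)$ divides $|Q|$. Since $G'$ is transitive, $|Q|$ is the product of the numbers $i(V)$ over the factors below $G'$ in a chief series through $G'$. As $G=\langle x^G\rangle$, the element $x$ centralizes $V$ only if $V$ is central in $G/M$.

\begin{lemma}\label{lem:index}
Let $Q$ be a connected quandle and $V$ a chief factor of $G$.
\begin{itemize}
\item[(i)] If $V$ is abelian, then $|[V,x]|$ divides $i(V)$, and $i(V)\cdot|\bar x^{\bar G}|$ divides $|Q|$, where $\bar G=G/C_G(V)$.
\item[(ii)] If $V$ is not abelian and $4\nmid i(V)$, then $i(V)\in\mathcal S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $|[V,x]|=|V:C_V(x)|$. The image of $G_aN$ in $\bar G$ centralizes $\bar x$, so $|\bar x^{\bar G}|$ divides $|G:G_aN|$.

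(ii) Write $V=L_1\times\dots\times L_t$ with the $L_i$ simple and isomorphic. Suppose that $x$ has an orbit of length $\ell\ge2$ on these factors. The centralizer of $x$ in their product embeds into one of them, so $|L_1|^{\ell-1}$ divides $i(V)$. This is impossible, since $4$ divides the order of every non-abelian simple group. So $x$, and hence $G$, normalizes every $L_i$, and $t=1$. Thus $V$ is simple, and $x$ induces a non-trivial automorphism of $V$ fixing $K_V$ pointwise.
\end{proof}

\subsection{Existence of connected quandles}
We use McLaughlin's theorem \cite{McL}. An irreducible subgroup of $\GL_d(2)$, $d\ge2$, generated by transvections is either $\SL_d(2)$, or else $d\ge4$ is even and it is $\mathrm{Sp}_d(2)$, $\mathrm O^{\pm}_d(2)$, or a symmetric group $S_k$ with $k\in\{d+1,d+2\}$ in its natural representation. In these groups the transvections form a single conjugacy class, of respective size
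\begin{equation}\label{eq:transvections}
(2^d-1)(2^{d-1}-1),\qquad 2^d-1,\qquad 2^{d-1}\mp2^{d/2-1},\qquad k(k-1)/2 .
\end{equation}

\begin{theorem}\label{thm:connected}
Let $n$ be a positive integer. The following are equivalent:
\begin{itemize}
\item[(i)] There is a connected quandle of size $n$.
\item[(ii)] $n\not\equiv2\pmod4$, or $n$ is divisible by $6$ or by an even member of $\mathcal S$.
\end{itemize}
For $n\equiv2\pmod4$, there is a connected quandle of size $n$ with solvable left multiplication group if and only if $6\mid n$.
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) By (Q4) we may assume $n\equiv2\pmod4$. The transpositions of $S_4$ form a connected quandle of size $6$, and the members of $\mathcal S$ are sizes of connected quandles. Now multiply by $\Aff(\Z_m,-1)$ for a suitable odd $m$. If $6\mid n$, this gives an example with solvable left multiplication group.

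(i) $\Rightarrow$ (ii) Let $|Q|=n\equiv2\pmod4$. There is a chief factor $V=N/M$ with $N\le G'$ and $i(V)\equiv2\pmod4$, and then $|G:G_aN|$ is odd. If $V$ is not abelian, Lemma \ref{lem:index}(ii) applies. So we may assume that $V$ is an elementary abelian $2$-group and $i(V)=2$.

Suppose that $x$ centralizes $V$. Then $V$ is central of order $2$ in $G/M$, and $K_V=1$. So $G_aN/M=V\times G_aM/M$. The projection of this subgroup onto $V$ induces a transfer homomorphism $G/M\to V$. On the central subgroup $V$ the transfer is the $|G:G_aN|$-th power map, which is the identity. This contradicts $V\le(G/M)'$.

Hence $|[V,x]|=2$, i.e.\ $x$ acts on $V$ as a transvection, and McLaughlin's theorem applies to $\bar G=G/C_G(V)$. By Lemma \ref{lem:index}(i), $2|\bar x^{\bar G}|$ divides $n$. So $|\bar x^{\bar G}|$ is odd, and \eqref{eq:transvections} excludes the orthogonal groups. In the linear and symplectic cases $|\bar x^{\bar G}|$ is divisible by $3$, so $6\mid n$. In the remaining case $k\ge5$, and $n$ is divisible by $k(k-1)\in\mathcal S$. If $G$ is solvable, only $\bar G=\SL_2(2)$ can occur, and $6\mid n$.
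\end{proof}

The same method gives the analogue of Theorem \ref{thm:latin} for connected quandles of odd size. The trace condition disappears, so for example there is a non-affine connected quandle of size $931$.

\begin{theorem}\label{thm:odd}
Let $n$ be odd. The following are equivalent:
\begin{itemize}
\item[(i)] There is a non-affine connected quandle of size $n$.
\item[(ii)] $n$ is divisible by a member of $\mathcal S$, by some $p^3$, by some $pq$ with $p\mid q^2-1$, or by some $pq^2$ with $p\mid(q^2+1)(q^2+q+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) By (Q3), (Q4) and Proposition \ref{prop:examples}, only the size $pq^2$ with $p\mid q^2+q+1$ needs attention. If $p=3$, it is a multiple of $3q$, which is of type (B2). Otherwise apply Lemma \ref{lem:construction}(i) to the group used for (B4).

(i) $\Rightarrow$ (ii) By Lemmas \ref{lem:index}(ii) and \ref{lem:cube}, we may assume that $G$ is solvable and that $\Dis(Q)$ is not nilpotent. Take $V$, $\bar G$, $p$ and $q$ as in Lemma \ref{lem:chief}, and put $|[V,x]|=q^j$. The orbit of $\bar x$ under $O_p(\bar G)$ is non-trivial, so $p$ divides $|\bar x^{\bar G}|$. By Lemma \ref{lem:index}(i), $pq^j\mid n$.

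Choose $h\in O_p(\bar G)$ with $g=[h,\bar x]\ne1$. Then $g$ is a $p$-element, and it is the product of a conjugate of $\bar x$ and $\bar x^{-1}$. So $[V,g]$ has dimension at most $2j$, and $g$ acts non-trivially on it. Hence $p\mid q^i-1$ for some $1\le i\le2j$. If $j=1$, then $p\mid q^2-1$. If $j=2$, then $p\mid(q^2-1)(q^2+1)(q^2+q+1)$. If $j\ge3$, then $q^3\mid n$.
\end{proof}

\subsection{Density of the missing sizes}
In this subsection we use the classification of finite simple groups.

\begin{lemma}\label{lem:sparse}
For every non-abelian simple group $L$ there is a finite set $\mathcal T(L)$ of integers greater than $2$ such that each member of $\mathcal S(L)$ is a multiple of a member of $\mathcal T(L)$, and
\[
\sum_L\ \sum_{t\in\mathcal T(L)}\frac1t<\infty .
\]
\end{lemma}

\begin{proof}
For finitely many groups we may take $\mathcal T(L)=\mathcal S(L)$. So we only consider large alternating groups and large groups of Lie type.

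Liebeck, Martin and Shalev \cite{LMS} proved that for fixed $\sigma>1$ the sum of $|L:M|^{-\sigma}$ over all maximal subgroups $M$ of $L$ tends to $0$ as $|L|\to\infty$. Take $\sigma=5/4$, and note that $M$ has $|L:M|$ conjugates. We obtain an absolute constant $C$ such that, for all $L$ and all $B>0$,
\begin{equation}\label{eq:zeta}
\sum_{|L:M|\ge B}\frac1{|L:M|}\le CB^{-3/4},
\end{equation}
where $M$ runs over representatives of the conjugacy classes of maximal subgroups. Let $K\le L$ be fixed pointwise by an automorphism $f\ne1$. Then $K$ lies in a maximal subgroup. In the rest of the proof $q$ is a power of a prime $p$.

\emph{Groups of Lie type over $\F_q$ of untwisted rank $\rho\ge2$.} Every proper subgroup has index at least $cq^\rho$, for an absolute constant $c>0$ \cite[Table 4]{GMPS}. Let $\mathcal T(L)$ consist of the indices of the maximal subgroups. By \eqref{eq:zeta}, the total contribution is $O(\sum_q\sum_{\rho\ge2}q^{-3\rho/4})$, which is finite.

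\emph{The groups $\PSL_2(q)$.} By Dickson's list of subgroups \cite[II.8.27]{Huppert}, the maximal subgroups other than the Borel subgroups have index at least $c'q^{3/2}$, for an absolute constant $c'>0$. We put their indices in $\mathcal T(L)$. They contribute $O(\sum_qq^{-9/8})$.

Suppose that $K$ lies in a Borel subgroup, with Sylow $p$-subgroup $R$. If $R\not\le K$, then $p(q+1)$ divides $|L:K|$. If $R\le K$, then $f$ lies in the centralizer of $R$ in $\mathrm{P\Gamma L}_2(q)$, which is $R$. In that case $K\le C_L(f)=R$ and $|L:K|=(q^2-1)/\gcd(2,q-1)$. We add this number and $p(q+1)$ to $\mathcal T(L)$. Their reciprocals have a finite sum over all $q$.

\emph{The groups $A_k$.} For large $k$, the maximal subgroups other than the point stabilizers have index at least $k(k-1)/2$ \cite[Theorem 5.2A]{DM}. We put their indices in $\mathcal T(L)$. They contribute $O(\sum_kk^{-3/2})$. If $K\le A_{k-1}$, then $K\ne A_{k-1}$, because $A_{k-1}$ has trivial centralizer in $S_k$. So $|L:K|$ is a multiple of $k|A_{k-1}:M|$ for a maximal subgroup $M$ of $A_{k-1}$. We add these numbers to $\mathcal T(L)$. By \eqref{eq:zeta} for $A_{k-1}$, they contribute $O(\sum_kk^{-7/4})$.
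\end{proof}

\begin{theorem}\label{thm:density}
The set of positive integers that are not the size of a connected quandle has a natural density $\delta$, and $0<\delta<2/15$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:connected}, the sizes $n\equiv2\pmod4$ are the integers in this residue class that are divisible by $6$ or by an even member of some $\mathcal S(L)$. If $L$ is restricted to a finite family, these integers form a periodic set. The remaining ones have upper density at most the corresponding tail of the series in Lemma \ref{lem:sparse}. So $\delta$ exists. Since $6$, $10$ and $182$ are sizes, $\delta<\frac14\cdot\frac23\cdot\frac45=\frac2{15}$.

Let $\mathcal T$ be the union of the sets $\mathcal T(L)$, and choose $z\ge3$ such that $\sum_{t\in\mathcal T,\,t>z}1/t<1/4$. The integers $m$ with no prime factor up to $z$ have density $\beta=\prod_{p\le z}(1-1/p)>0$. Suppose that $m$ is such an integer and that $2m$ is a size. Then some $t\in\mathcal T$ divides $2m$. Since $t>2$, its odd part $t'$ is a divisor of $m$ with $t'>1$ and $t'\ge t/2$. In particular $t>z$. For a fixed $t$, the integers $m$ that arise in this way have upper density at most $\beta/t'\le2\beta/t$.

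The series $\sum_{t\in\mathcal T}1/t$ converges, so the union of these sets has upper density at most $\beta/2$. Therefore the $m$ for which $2m$ is not a size have lower density at least $\beta/2$, and $\delta\ge\beta/4>0$.
\end{proof}

\end{document}
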